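# Asymptotic Normality in Randomized Systematic Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized systematic sampling lists a finite population in random order and then draws a systematic sample with prescribed inclusion probabilities. The design dates from 1950, but inference under it still rests on expansions for a fixed sample size and on an analogy with rejective sampling. We develop a design-based asymptotic theory for the Horvitz–Thompson estimator under this design. Under a Lindeberg-type condition, we obtain a necessary and sufficient condition for asymptotic normality and an explicit asymptotic variance. The condition always holds when the sampling fraction vanishes, and the customary with-replacement interval is then valid. Otherwise the variance contains a term that the usual approximation misses, and it can exceed that approximation by any factor. The limit can be non-normal even when the outcomes are bounded and all inclusion probabilities tend to one half. We also give a consistent variance estimator and a central limit theorem for systematic resampling.

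## 1 Introduction

Randomized systematic sampling is a standard way to draw a sample of fixed size with unequal probabilities (Madow, 1949; Goodman and Kish, 1950). It has two stages. The sampler first lays the units end to end in random order, giving each a segment whose length is its inclusion probability. The sampler then selects the units whose segments contain a point of a randomly shifted integer grid. The design is simple and attains the prescribed probabilities exactly, so it is often used to select primary units in surveys. The same selection rule is a common resampling step in particle filters (Douc et al., 2005; Gerber et al., 2019).

Central limit theorems (CLTs) are known for many competing designs. They include simple random sampling (Hájek, 1960), rejective sampling (Hájek, 1964), successive sampling (Rosén, 1972) and the Rao–Hartley–Cochran scheme (Ohlsson, 1986). Berger (1998) and Chauvet et al. (2026) treat designs that are close in divergence to rejective sampling, and a recent preprint treats strongly Rayleigh designs (arXiv:2612.29917). Example 1 below shows that neither class contains randomized systematic sampling in general.

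Much less is known for this design. Hartley and Rao (1962) expanded its variance as the population grows with the sample size fixed, and Connor (1966) gave an exact formula for its joint inclusion probabilities. In practice it is grouped with the high-entropy designs and given their variance approximation (Brewer and Donadio, 2003). Joint inclusion probabilities do not determine whether a CLT holds (Chen, 2026), and we know of no CLT for the design with unequal probabilities. The closest result we know is that of Flenghi and Jourdain (2023). It concerns stratified resampling of independent particles, where each grid cell receives its own independent shift.

Our first contribution is to determine when the estimator is asymptotically normal. Under a Lindeberg-type condition, it is so if and only if a nonresonance condition holds. The theory allows the sampling fraction to vanish or to stay positive, and it assumes no limiting distribution for the inclusion probabilities.

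The proof takes the idea of a Hájek-type coupling from the work of Tian et al. (2026) for stratified survey experiments, which builds on Hájek (1961) and Bickel and Freedman (1984). They write the stages of a design as one within-stratum permutation, couple it to independent uniform variables, and separate large from small strata so that the coupling remainder is uniformly controlled. Here, replacing one unit shifts every later segment, so we couple the estimator to a martingale instead of an independent sum. We also make a large/small split, loosely resembling theirs, on the Fourier frequencies of the random shift. The Fourier expansion is classical for a fixed order (Moran, 1950), the centering that produces the martingale is that of Gordin and Lifšic (1978), and the product argument for its limit is due to McLeish (1974).

Our second contribution is to identify and estimate the asymptotic variance. With a vanishing sampling fraction, it equals the with-replacement variance, which justifies current practice. With a positive sampling fraction, it differs from the high-entropy approximation at first order. We correct the approximation without using joint inclusion probabilities.

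## 2 Randomized systematic sampling

### 2.1 Design and estimator

Consider units $j=1,\dots,N$ with probabilities $p_j\in[0,1]$ whose sum $n$ is a positive integer. Let $U,\tau_1,\dots,\tau_N$ be independent and uniform on $(0,1)$. Listing the units by increasing $\tau_j$ gives a uniformly random order. The position on the list and the sampling indicators are

$$X(t)=U+\sum_j p_j1(\tau_j\le t),\qquad I_j=\lfloor X(\tau_j)\rfloor-\lfloor X(\tau_j-)\rfloor .$$

Then $EI_j=p_j$ and $\sum_jI_j=n$. For fixed real numbers $z_1,\dots,z_N$, we study

$$T=T(z)=\sum_j z_j(I_j-p_j).$$

When all $p_j>0$, the Horvitz–Thompson estimator of $Y=\sum_jy_j$ is $\hat Y=\sum_jI_jy_j/p_j$. Its error is $\hat Y-Y=T(z)$ with

$$z_j=y_j/p_j-Y/n. \tag{1}$$

This choice satisfies $\sum_jp_jz_j=0$.

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_r$ for the norm in $L^r(\mathrm{pr})$, and $C$ for absolute constants. All population quantities may depend on $N$, and limits are taken as $N\to\infty$.

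### 2.2 Frequencies of the design

Let $e(x)=\exp(2\pi\mathrm ix)$ and define

$$w_{jh}=e(hp_j),\qquad \delta_h=\sum_j(1-w_{jh}),\qquad \beta_h=\sum_jz_j(1-w_{jh}).$$

The size of $\delta_h$ measures how quickly $e(hX(t))$ moves around the unit circle. The coefficient $\beta_h$ measures the association between the outcomes and the steps of that motion. The asymptotic variance will be

$$V=\sum_jp_j(1-p_j)z_j^2-\sum_{h\ge1:\ |\delta_h|\ge1}\frac{1}{\pi^2h^2}\operatorname{Re}\frac{\beta_h^2}{\delta_h}. \tag{2}$$

The first term is the variance under Poisson sampling. Identity (S2) below shows that $V\ge0$.

## 3 Design-based asymptotic theory

### 3.1 Asymptotic properties under general inclusion probabilities

We begin with a bound that holds for every population.

**Theorem 1.** *Let $f_*=\sum_jp_j^2/n$. Both $\operatorname{var}(T)$ and $V$ are at most $C\sum_j(p_j+f_*)z_j^2$.*

Example 1 shows that $f_*$ cannot be removed. The limit theory needs two conditions.

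**Condition 1.** We have $n\to\infty$, and there are numbers $f\in(0,1]$ and $A>0$, depending on $N$, such that

(i) $\sum_jp_j^2\le fn$, $\ f\|z\|^2\le A^2$, and $\sum_jp_j^2z_j^2\le fA^2$;

(ii) $f\sum_jz_j^21(|z_j|>\epsilon A)=o(A^2)$ for every $\epsilon>0$.

Here $f$ plays the role of the sampling fraction and $A$ that of the standard error. Part (i) always holds with $f=\max_jp_j$ and $A^2=f\|z\|^2$. For equal probabilities at most $1/2$, part (ii) is then the condition of Hájek (1960). Part (i) also holds with $f=1$ and $A=\|z\|$, in which case part (ii) says that $\max_j|z_j|/\|z\|\to0$.

**Condition 2 (nonresonance).** For every fixed integer $h\ge1$, $\ \beta_h/\{A(1+|\delta_h|)\}\to0$.

Under Condition 1, Condition 2 holds automatically if $f\to0$, or if $|\delta_h|\to\infty$ for every $h\ge1$. It can fail only when the $p_j$ lie very close to a fixed rational lattice and their deviations from it are associated with the outcomes.

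**Theorem 2.** *Assume Condition 1.*

*(i) If Condition 2 holds, then $\operatorname{var}(T)=V+o(A^2)$ and, for every real $\theta$,*

$$E\exp(\mathrm i\theta T/A)-\exp\{-\theta^2V/(2A^2)\}\to0 .$$

*In particular, $T/V^{1/2}\xrightarrow{d}\mathcal N(0,1)$ if $\liminf V/A^2>0$.*

*(ii) If Condition 2 fails, then along a subsequence*

$$T/A\xrightarrow{d}\sigma Z+\gamma(L-1).$$

*Here $\sigma\ge0$, $\gamma\ne0$, $Z$ is standard normal, and $L$ is a nonnegative, nonconstant variable with mean one that is independent of $Z$. This limit is not normal.*

Thus every subsequential limit of $T/A$ is normal, possibly degenerate, if and only if Condition 2 holds. Degeneracy cannot occur when the probabilities stay away from zero and one.

**Corollary 1.** *Suppose that $\eta\le p_j\le1-\eta$ for a fixed $\eta>0$, that $z$ is given by (1), and that $\max_j|z_j|/\|z\|\to0$. Then $\operatorname{var}(\hat Y)$ is of exact order $\|z\|^2$. Moreover, $(\hat Y-Y)/\operatorname{var}(\hat Y)^{1/2}\xrightarrow{d}\mathcal N(0,1)$ if and only if Condition 2 holds with $A=\|z\|$.*

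### 3.2 Asymptotic properties under a vanishing sampling fraction

Let $B^2=\sum_jp_jz_j^2$. Under (1), this is the variance of the usual estimator for sampling with replacement.

**Theorem 3.** *Assume Condition 1 with $f\to0$, and let $\sum_jp_jz_j=0$. Then $V=B^2+o(A^2)$. If also $\liminf B/A>0$, then $\operatorname{var}(T)/B^2\to1$ and $T/B\xrightarrow{d}\mathcal N(0,1)$.*

Theorem 3 places no arithmetic restriction on the $p_j$ and no restriction on how fast $f$ vanishes.

**Remark 1.** Suppose that $p_j=nx_j/\sum_kx_k\le1$, with $n\to\infty$ and $n/N\to0$. Let the pairs $(x_j,y_j)$ be independent copies of $(x,y)$, where $x>0$, the variables $x$, $y$ and $y/x$ are square integrable, and $y/x$ is not constant. By the strong law, the assumptions of Theorem 3 hold for almost every population, with $f\asymp n/N$ and $A^2\asymp B^2\asymp N^2/n$. The sizes may be integers and may be unbounded.

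### 3.3 Variance estimators and confidence intervals

Let $\hat z_j=y_j/p_j-\hat Y/n$ and $\hat\beta_h=\sum_jI_j\hat z_j(1-w_{jh})/p_j$. The numbers $\delta_h$ are known from the sampling frame. Define

$$\hat B^2=\sum_jI_j\hat z_j^2,\qquad \hat V=\sum_jI_j(1-p_j)\hat z_j^2-\sum_{h\ge1:\ |\delta_h|\ge1}\frac{1}{\pi^2h^2}\operatorname{Re}\frac{\hat\beta_h^2}{\delta_h}.$$

**Theorem 4.** *Let $z$ be given by (1).*

*(i) Under all the assumptions of Theorem 3, $\hat B^2/\operatorname{var}(\hat Y)\to1$ in probability.*

*(ii) Under the assumptions of Corollary 1 and Condition 2, $\hat V/\operatorname{var}(\hat Y)\to1$ in probability.*

*In each case, the corresponding Wald interval for $Y$ has asymptotically exact coverage.*

## 4 Systematic resampling

In a particle filter, $p_j$ is the expected number of offspring of particle $j$ and may exceed one. The definition of $I_j$ is unchanged. The next result describes one systematic resampling step after a random shuffle, conditionally on the particles.

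**Corollary 2.** *Let the $p_j\ge0$ have an integer sum. Suppose that the empirical law of $(p_j,z_j)$ converges weakly to the law of $(\mathsf p,\mathsf z)$, that $\|z\|^2/N\to E\mathsf z^2<\infty$, and that $\mathrm{pr}(h\mathsf p\in\mathbb Z)<1$ for every integer $h\ge1$. Then $T/\sqrt N\xrightarrow{d}\mathcal N(0,\sigma^2)$, where, with $\mathsf p'=\mathsf p-\lfloor\mathsf p\rfloor$,*

$$\sigma^2=E\{\mathsf p'(1-\mathsf p')\mathsf z^2\}-\sum_{h\ge1}\frac1{\pi^2h^2}\operatorname{Re}\frac{(E[\mathsf z\{1-e(h\mathsf p)\}])^2}{E\{1-e(h\mathsf p)\}}.$$

## 5 Examples

In both examples $N$ is even, half of the units have $z_j=1$, and the others have $z_j=-1$. We take $f=1$ and $A=\sqrt N$.

**Example 1 (a normal limit with a larger variance).** Fix an integer $q\ge3$. Let $p_j=1/q$ when $z_j=1$, and $p_j=1-1/q$ otherwise. Then

$$\delta_h=N\{1-\cos(2\pi h/q)\},\qquad \beta_h=-\mathrm iN\sin(2\pi h/q),$$

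so Condition 2 holds. For $0\le x\le1$ we have $\sum_{h\ge1}\cos(2\pi hx)/(\pi h)^2=1/6-x+x^2$. Hence

$$\frac VN=\frac{q-1}{q^2}+\sum_{h\ge1:\ q\nmid h}\frac{1+\cos(2\pi h/q)}{\pi^2h^2}=\frac{q^2-1}{3q^2}.$$

The asymptotic variance under rejective sampling is $N(q-1)/q^2$ (Hájek, 1964). Thus $V$ is larger by the factor $(q+1)/3$. For $q=11$, a nominal 95% interval based on the rejective variance has limiting coverage of about 67%.

The two designs have different limit laws, so they are not close in total variation. A fixed-size design with nonpositive pairwise covariances has variance at most $2\sum_jp_j(1-p_j)z_j^2$. The design is therefore not strongly Rayleigh when $q>5$ and $N$ is large. Finally, adding one to every $z_j$ leaves $T$ unchanged and gives $\sum_jp_jz_j^2=2N/q$, which shows that Theorem 1 needs $f_*$.

**Example 2 (a non-normal limit).** Let $p_j=1/2+z_j/\sqrt N$. Then

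$$\delta_2=N\{1-\cos(4\pi/\sqrt N)\}\to8\pi^2,\qquad |\beta_2|/\sqrt N\to4\pi .$$

Condition 2 fails. The estimator of the total of the bounded outcomes $y_j=p_jz_j$ is not asymptotically normal, although every inclusion probability tends to $1/2$.

## 6 Discussion

Randomized systematic sampling behaves like sampling with replacement when the sampling fraction vanishes. With a positive fraction, the arithmetic of the inclusion probabilities enters the variance and, in resonant cases, the shape of the limit. In that regime $\hat V$ should replace the high-entropy approximation.

The results have two limitations. We give no rate of convergence. Also, for extremely skewed populations every admissible $A$ may be of larger order than the standard deviation, and Theorem 2 is then uninformative.

# Supplementary Material

Section A gives bounds on the frequencies and constructs the coupling. Section B proves the results of the main text.

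## A Additional theoretical results

### A.1 Bounds on the frequencies

We use the definitions of Section 2.2 for all real $h$. Write $w_h=(w_{jh})_j$, and multiply vectors coordinatewise. Put

$$d_h=\operatorname{Re}\delta_h=\tfrac12\|w_h-1\|^2,\qquad c_h=\beta_h/\delta_h,\qquad g_{jh}=(z_j-c_h)(w_{jh}-1).$$

If $\delta_h=0$, then every $w_{jh}=1$, and we set ratios with denominator $\delta_h$ to zero. Expanding the square and using $|1-w|^2=2\operatorname{Re}(1-w)$ for $|w|=1$ gives

$$\sum_jg_{jh}=0,\qquad \|g_h\|^2=\|z(w_h-1)\|^2-2\operatorname{Re}(\beta_h^2/\delta_h). \tag{S1}$$

Parseval's identity for an arc gives $\sum_{h\ne0}|w_{jh}-1|^2/(4\pi^2h^2)=p_j(1-p_j)$. Therefore

$$V=\sum_{h\ne0}v_h,\qquad 4\pi^2h^2v_h=\begin{cases}\|g_h\|^2,&|\delta_h|\ge1,\\ \|z(w_h-1)\|^2,&|\delta_h|<1.\end{cases} \tag{S2}$$

Let $f\in(0,1]$ satisfy $\sum_jp_j^2\le fn$, and put $m=1/(2\pi f)$. Partition $\mathbb Z$ into *windows* of $\lfloor m\rfloor+1$ consecutive integers. In each window choose a minimizer of $|\delta_h|$ and call it the *leader*. For $H\ge1$, at most $CH$ windows meet $[-2H/f,2H/f]$.

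**Lemma S1.**

*(a) $|\beta_h|\le\|z\|\sqrt{2d_h}$ and $|\delta_{h+l}-\delta_h-\delta_l|\le2\sqrt{d_hd_l}$. Both $\sqrt{d_h}$ and $\sqrt{|\delta_h|}$ are even and subadditive in $h$.*

*(b) If $0<|h|\le m$, then $|\delta_h|\ge\pi|h|n$ and $d_h/|\delta_h|^2\le2f/n$.*

*(c) $\|g_h\|\le\|z(w_h-1)\|+2\|z\|\min(1,2\pi|h|f)$.*

*(d) In a window with leader $h_0$, we have $|\delta_h|\ge\pi n|h-h_0|/4$ and $\sum_{h\ne h_0}d_h/|\delta_h|^2\le C/n$.*

*Proof.* Part (a) follows from the Cauchy–Schwarz inequality, the bound $d_h\le|\delta_h|$, and the identity $1-ww'=(1-w)+(1-w')-(1-w)(1-w')$.

Taylor's formula gives $|\delta_h+2\pi\mathrm ihn|\le2\pi^2h^2fn$, and hence $d_h\le2\pi^2h^2fn$. This proves (b). It also gives $d_h/|\delta_h|\le\min(1,2\pi|h|f)$ for all $h$. Since $|c_h|\,\|w_h-1\|\le2\|z\|d_h/|\delta_h|$, part (c) follows.

For (d), put $\mu=|\delta_{h_0}|$ and $h=h_0+l$, where $0<|l|\le m$. Subadditivity gives $|\delta_l|\le4|\delta_h|$ and $d_h\le2\mu+2d_l$. By (b), $|\delta_h|\ge\max(\mu,\pi n|l|/4)$, and

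$$\frac{d_h}{|\delta_h|^2}\le\frac{2\mu}{\max(\mu,\pi n|l|/4)^2}+\frac{64f}{n}.$$

The first term sums to at most $C/n$, by comparison with an integral. The second does too, because there are at most $2m$ values of $l$. ∎

Suppose that Condition 1(i) holds with $A=1$. Then $\|z\|^2\le1/f$, and part (c) gives, for real $h\ne0$,

$$\|z(w_h-1)\|^2+\|g_h\|^2\le Ch^2\omega_h,\qquad \omega_h=f\min\{1,(hf)^{-2}\}. \tag{S3}$$

For $H\ge2$, define the band $\mathcal B_H=\{h\in\mathbb Z:1/H\le|h|f\le H\}$. It has at most $2H/f$ elements, and

$$\sum_{h\ne0}\omega_h\le C,\qquad \sum_{h\ne0,\ h\notin\mathcal B_H}\omega_h\le C/H. \tag{S4}$$

### A.2 Coupling to a martingale

For an integer $h$ and $a\in\mathbb C^N$, let

$$W_h(t)=e(h\{X(t)-U\}),\qquad J_h(a)=\sum_ja_jW_h(\tau_j-),\qquad O_h=\int_0^1W_h(t)\,dt .$$

These depend only on $\tau_1,\dots,\tau_N$. Since $n$ is an integer, telescoping gives $J_h(w_h-1)=W_h(1)-W_h(0)=0$.

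Let $\psi(x)=x-\lfloor x\rfloor-1/2$, whose Fourier series is $-\sum_{h\ne0}e(hx)/(2\pi\mathrm ih)$. We have $I_j-p_j=\psi(X(\tau_j-))-\psi(X(\tau_j))$. Thus

$$T=\sum_{h\ne0}T_h,\qquad T_h=\frac{e(hU)}{2\pi\mathrm ih}J_h(z(w_h-1))=\frac{e(hU)}{2\pi\mathrm ih}J_h(g_h). \tag{S5}$$

The series is orthogonal in $L^2$, because $U$ is independent of the $\tau_j$.

Fix an integer $D\ge1$, and divide $(0,1]$ into $D$ equal strata. Let $\bar t=\lceil Dt\rceil/D$ be the right end of the stratum containing $t$. Let $\mathcal F_0$ be generated by $U$ and $\bar\tau_1,\dots,\bar\tau_N$. Given $\mathcal F_0$, the order is a uniform within-stratum permutation. Let $\mathcal F_t$ also record the arrivals up to time $t$. In this filtration, $1(\tau_j\le t)$ has intensity

$$\lambda_j(s)=\frac{1(s\le\tau_j\le\bar s)}{\bar s-s}.$$

For almost every $s$, the $\lambda_j(s)$ are independent and identically distributed, with mean one and second moment $1/(\bar s-s)$. Define

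$$M_h(a;t)=\sum_ja_j\int_0^tW_h(s-)\{d1(\tau_j\le s)-\lambda_j(s)\,ds\},$$

$$\Gamma(s)=\sum_ja_j\{\lambda_j(s)-1\},\qquad R_h(a)=\int_0^1\Gamma(s)W_h(s)\,ds .$$

The process $M_h(a;\cdot)$ is a martingale, with one jump of modulus $|a_j|$ at each $\tau_j$. Consequently,

$$J_h(a)=M_h(a;1)+R_h(a)+O_h\sum_ja_j,\qquad \|M_h(a;t')-M_h(a;t)\|_2^2=(t'-t)\|a\|^2. \tag{S6}$$

**Lemma S2.** *Let $0\le t<t'\le1$.*

*(a) We have*

$$\Big\|\sum_{j:\ t<\tau_j\le t'}a_jW_h(\tau_j-)-\sum_ja_j\int_t^{t'}W_h(s)\,ds\Big\|_2\le3\sqrt{t'-t}\,\|a\|.$$

*(b) $|\delta_h|\,\|O_h\|_2\le3\sqrt{2d_h}$ and $\|W_h(t')-W_h(t)\|_2\le3\sqrt{2d_h(t'-t)}+|\delta_h|(t'-t)$.*

*(c) There is a nonincreasing function $\kappa_D$, depending only on $D$ and vanishing at infinity, such that $\|R_h(a)\|_2\le\kappa_D(|\delta_h|)\|a\|$ whenever $|\delta_h|\ge1$.*

*Proof.* For (a), take $D=1$. The difference equals $M_h(a;t')-M_h(a;t)+\int_t^{t'}\Gamma W_h$. We have $\|\Gamma(s)\|_2\le\|a\|(1-s)^{-1/2}$ and $\int_t^{t'}(1-s)^{-1/2}ds\le2\sqrt{t'-t}$. This proves (a).

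Now take $a=w_h-1$ in (a). The first sum becomes $W_h(t')-W_h(t)$, and $\sum_ja_j=-\delta_h$. This gives (b). It also shows that

$$\Big\|\int_t^{t'}W_h\Big\|_2\le\frac{2+3\sqrt{2d_h}}{|\delta_h|}\le7|\delta_h|^{-1/2}\qquad\text{if }|\delta_h|\ge1 .$$

For (c), let $\rho>0$. The map $s\mapsto\lambda_1(s)$ is continuous in $L^2$ away from multiples of $1/D$, and its norm is integrable. Hence there are a finite partition of $(0,1]$ into intervals $\Delta_r$, and points $s_r$ that are not multiples of $1/D$, such that

$$\sum_r\int_{\Delta_r}\|\lambda_1(s)-\lambda_1(s_r)\|_2\,ds\le\rho .$$

They depend only on $\rho$ and $D$. Independence gives $\|\Gamma(s)-\Gamma(s_r)\|_2=\|a\|\,\|\lambda_1(s)-\lambda_1(s_r)\|_2$. Each $\lambda_j(s_r)$ is bounded, so $\|\Gamma(s_r)\|_4\le C_{\rho,D}\|a\|$. Also $|\int_{\Delta_r}W_h|\le1$, so the $L^4$ norm of this integral is at most the square root of its $L^2$ norm. Hölder's inequality now gives

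$$\|R_h(a)\|_2\le(\rho+C'_{\rho,D}|\delta_h|^{-1/4})\|a\|.$$

Take the infimum over $\rho$. ∎

## B Proof of main results

### B.1 Proof of Theorem 1

By (S1), (S5) and Lemma S2(a),

$$E|T_h|^2\le9\|g_h\|^2/(4\pi^2h^2). \tag{S7}$$

Apply Lemma S1(c) with $f=f_*$ and sum over $h$. The terms $\|z(w_h-1)\|^2$ contribute at most $C\sum_jp_j(1-p_j)z_j^2$, by Parseval's identity. The other terms contribute at most $Cf_*\|z\|^2$, because $\sum_{h\ne0}h^{-2}\min(1,2\pi|h|f_*)^2\le Cf_*$. The same argument bounds (S2). ∎

### B.2 Proof of Theorem 2

We rescale so that $A=1$, and first reduce to uniformly small $z_j$.

By Condition 1(ii), there is $\epsilon_N\to0$ such that $z'_j=z_j1(|z_j|\le\epsilon_N)$ satisfies $f\|z-z'\|^2\to0$. The Cauchy–Schwarz inequality and Condition 1(i) then give

$$\sum_j(p_j+f)(z_j-z_j')^2\le2\sqrt f\,\|z-z'\|\to0. \tag{S8}$$

Both $\|T\|_2$ and $V^{1/2}$ are seminorms in $z$. By Theorem 1, replacing $z$ by $z'$ therefore changes $T$ by $o(1)$ in $L^2$ and changes $V$ by $o(1)$.

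This replacement preserves Condition 1. It also does not affect whether Condition 2 holds. Indeed, for fixed $h$ the ratio $\sqrt{d_h/f}/(1+|\delta_h|)$ is bounded, by Lemma S1(b) if $|h|\le m$, and because $1/f<2\pi|h|$ otherwise. We may thus assume that $\max_j|z_j|\to0$.

Every subsequence has a further subsequence of one of the following two types. In each we define a set $\mathcal S$ of *small* frequencies.

**Case I:** $f\to0$. Put $\mathcal S=\{h\ne0:|\delta_h|<n/2\}$. By Lemma S1(d), $\mathcal S$ consists of leaders. Hence $\sum_{h\in\mathcal S}\omega_h\le CHf+C/H$ for every $H$, and this sum tends to zero.

**Case II:** $f\to f_0>0$, and each $|\delta_h|$ has a limit in $[0,\infty]$. By subadditivity, the integers for which the limit is finite form a subgroup $q\mathbb Z$, with $q\ge0$. Put $\mathcal S=q\mathbb Z\setminus\{0\}$.

In both cases, let $\mathcal L$ be the set of remaining nonzero integers, the *large* frequencies. Both sets are symmetric about zero. Define

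$$T^{\mathcal L}=\sum_{h\in\mathcal L}T_h,\qquad T^{\mathcal S}=\sum_{h\in\mathcal S}T_h,\qquad V^{\mathcal L}=\sum_{h\in\mathcal L}\frac{\|g_h\|^2}{4\pi^2h^2}.$$

**Lemma S3.** *In either case, $E(T^{\mathcal L})^2=V^{\mathcal L}+o(1)$. For every fixed $D$ and $\theta$,*

$$E\{\exp(\mathrm i\theta T^{\mathcal L})\mid\mathcal F_0\}-\exp(-\theta^2V^{\mathcal L}/2)\to0\quad\text{in }L^1 .$$

*Proof.* Fix $H\ge2$, and put $\mathcal L_H=\mathcal L\cap\mathcal B_H$. In both cases $K=\min_{h\in\mathcal L_H}|\delta_h|\to\infty$. Let $T^H$ and $V^H$ be the parts of $T^{\mathcal L}$ and $V^{\mathcal L}$ indexed by $\mathcal L_H$. By (S3), (S4) and (S7),

$$V^H\le C,\qquad E(T^{\mathcal L}-T^H)^2+|V^{\mathcal L}-V^H|\le C/H. \tag{S9}$$

**Step 1. The coupling remainder.** Define the real trigonometric polynomials

$$G_j(x)=\sum_{h\in\mathcal L_H}\frac{g_{jh}}{2\pi\mathrm ih}e(hx)$$

and the real martingale

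$$M_t=\sum_{h\in\mathcal L_H}\frac{e(hU)}{2\pi\mathrm ih}M_h(g_h;t)=\sum_j\int_0^tG_j(X(s-))\{d1(\tau_j\le s)-\lambda_j(s)\,ds\}.$$

By (S1), (S6), orthogonality and Lemma S2(c),

$$EM_1^2=V^H=\sum_j\int_0^1G_j^2,\qquad E(T^H-M_1)^2\le\kappa_D(K)^2V^H\to0. \tag{S10}$$

Together with (S9), this proves the first assertion.

**Step 2. The jumps.** By Lemma S1(a) and (d),

$$\sum_{h\in\mathcal L_H}|c_h|^2\le\frac2f\sum_{h\in\mathcal L_H}\frac{d_h}{|\delta_h|^2}\le\frac{CH}f\Big(\frac1n+\frac1K\Big).$$

On $\mathcal L_H$ we have $1/|h|\le Hf$, and this set has at most $2H/f$ elements. The Cauchy–Schwarz inequality gives

$$\max_j\sup_x|G_j(x)|\le CH^2\Big\{\max_j|z_j|+\Big(\frac1n+\frac1K\Big)^{1/2}\Big\}\to0. \tag{S11}$$

**Step 3. The quadratic variation.** Let $Q=\sum_jG_j(X(\tau_j-))^2$. Write $G_j(x)^2=\sum_{|h|\le2H/f}b_{jh}e(hx)$, and put $s_h=\sum_jb_{jh}$. Then $|s_h|\le V^H$ and

$$Q-V^H=\sum_{h\ne0}e(hU)J_h(b_h).$$

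Orthogonality, Lemma S2(a) and Parseval's identity give

$$E(Q-V^H)^2\le18\sum_j\int_0^1G_j^4+2\sum_{0<|h|\le2H/f}|s_h|^2E|O_h|^2 .$$

The first term tends to zero by (S11). In the second, Lemma S2(b) gives $E|O_h|^2\le18d_h/|\delta_h|^2$ when $\delta_h\ne0$. By Lemma S1(d), the frequencies that are not leaders contribute at most $CH/n$.

At most $CH$ leaders remain. Passing to a further subsequence, we may assume that each of them has either $|\delta_h|\to\infty$ or $\delta_h=O(1)$. Those of the first kind contribute $o(1)$. For those of the second kind, Step 4 shows that

$$\limsup|s_h|\le C(\log H)/H. \tag{S12}$$

Since $|O_h|\le1$, it follows that

$$\limsup E(Q-V^H)^2\le C(\log H)^2/H. \tag{S13}$$

**Step 4. Proof of (S12).** Let $h\ne0$, which may depend on $N$, satisfy $|h|\le2H/f$ and $\delta_h=O(1)$. By Lemma S1(b), $1/|h|\le2\pi f$ for large $N$. We first show that

$$\max_{k\in\mathcal L_H}\|g_{k+h}-g_k\|=o(f^{-1/2}). \tag{S14}$$

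By Lemma S1(a), uniformly in $k\in\mathcal L_H$,

$$|c_k|\le(f|\delta_k|/2)^{-1/2},\qquad |\delta_{k+h}-\delta_k|=O(|\delta_k|^{1/2}).$$

In particular, $|\delta_{k+h}|\to\infty$ uniformly. We have the identity

$$g_{k+h}-g_k=(z-c_k)w_k(w_h-1)-(c_{k+h}-c_k)(w_{k+h}-1).$$

The first vector has norm at most $(\max_j|z_j|+|c_k|)\sqrt{2d_h}=o(f^{-1/2})$. The coordinates of the left side sum to zero, so

$$|c_{k+h}-c_k|\,|\delta_{k+h}|\le\|z\|\sqrt{2d_h}+|c_k|\,|\delta_{k+h}-\delta_k|=O(f^{-1/2}).$$

The second vector therefore has norm $O(f^{-1/2}|\delta_{k+h}|^{-1/2})$. This proves (S14).

Next use $1/\{l(h-l)\}=\{1/l+1/(h-l)\}/h$ and the symmetry $l\leftrightarrow h-l$ to write

$$s_h=-\frac1{2\pi^2h}\sum_{l:\ l,\,h-l\in\mathcal L_H}\frac1l\sum_jg_{jl}\,g_{j,h-l}.$$

Replace $g_{h-l}$ by $g_{-l}$, which is the complex conjugate of $g_l$. By (S3) and (S14), the resulting error is at most $Cf\cdot(H/f)\cdot\sqrt f\cdot o(f^{-1/2})=o(1)$. By symmetry, $\sum_{l\in\mathcal L_H}\|g_l\|^2/l=0$. Only the omitted values of $l$ remain, and (S3) gives

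$$|s_h|\le\frac C{|h|}\sum_{l\in\mathcal L_H:\ h-l\notin\mathcal L_H}\min\Big(1,\frac1{|l|f}\Big)+o(1).$$

These values of $l$ fall into three groups.

- Suppose that $|h-l|f>H$. If $|h|f\le H/2$, there are at most $2|h|$ such $l$, each with $|l|f\ge H/2$, and they contribute at most $C/H$. If $|h|f>H/2$, summing over all of $\mathcal L_H$ gives at most $C(\log H)/H$.
- Suppose that $0<|h-l|f<1/H$. There are at most $2/(Hf)$ such $l$, and they contribute at most $C/H$.
- Suppose that $h-l\in\mathcal S\cup\{0\}$ and $|h-l|f\le H$. In Case I there are at most $CH$ such $l$, and they contribute $O(Hf)=o(1)$. In Case II there are none for large $N$, because $h\in q\mathbb Z$ and $l\notin q\mathbb Z$.

This proves (S12).

**Step 5. The conditional limit.** Put $\Delta_j=G_j(X(\tau_j-))$ and

$$\mathcal E_t=\prod_{j:\ \tau_j\le t}(1+\mathrm i\theta\Delta_j)\,\exp\Big\{-\mathrm i\theta\int_0^t\sum_jG_j(X(s))\lambda_j(s)\,ds\Big\}.$$

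Then $d\mathcal E_t=\mathrm i\theta\mathcal E_{t-}dM_t$ and $|\mathcal E_t|^2\le\exp(\theta^2\sum_{\tau_j\le t}\Delta_j^2)$. For each $N$, the process $\mathcal E$ is thus a bounded martingale.

Let $\zeta$ be the first time at which $\sum_{\tau_j\le t}\Delta_j^2>V^H+1$, with $\zeta=1$ if there is none. Then $E(\mathcal E_\zeta\mid\mathcal F_0)=1$, and $|\mathcal E_\zeta|\le C_\theta$ for large $N$ by (S11). On the event $Q\le V^H+1$, expanding the logarithm gives

$$\mathcal E_\zeta=\exp\{\mathrm i\theta M_1+\theta^2Q/2+o(1)\}$$

uniformly. Markov's inequality bounds the probability of the complementary event, so

$$E\big|\exp(\mathrm i\theta M_1)-\exp(-\theta^2V^H/2)\,\mathcal E_\zeta\big|\le C_\theta E|Q-V^H|+o(1).$$

Take conditional expectations given $\mathcal F_0$, and use (S9), (S10) and (S13). Letting $N\to\infty$ and then $H\to\infty$ proves the lemma. ∎

*Proof of Theorem 2(i).* It suffices to argue along subsequences in Case I or Case II. By Lemma S3, we need only show that $\|T^{\mathcal S}\|_2\to0$ and $V-V^{\mathcal L}\to0$.

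In Case I, both follow from (S2), (S3), (S7) and $\sum_{h\in\mathcal S}\omega_h\to0$.

In Case II, fix $h\in\mathcal S$. Then $\|z(w_h-1)\|\le\max_j|z_j|\sqrt{2d_h}\to0$. By (S5) and Lemma S2(a),

$$\Big\|T_h+\frac{\beta_h}{2\pi\mathrm ih}e(hU)O_h\Big\|_2\to0. \tag{S15}$$

Condition 2 gives $\beta_h\to0$. Hence $\|T_h\|_2\to0$, and $v_h\to0$ by (S1) and (S2). For fixed $h\in\mathcal L$, we have $v_h=\|g_h\|^2/(4\pi^2h^2)$ for large $N$. All terms are bounded by a multiple of $h^{-2}$, so dominated convergence finishes the proof. ∎

*Proof of Theorem 2(ii).* Choose $h_1\ge1$ and a subsequence along which $|\beta_{h_1}|/(1+|\delta_{h_1}|)$ is bounded away from zero. Pass to a further subsequence in Case I or Case II.

In Case I, Lemma S1(a) and (b) give $|\beta_{h_1}/\delta_{h_1}|\le2/\sqrt n$ for large $N$. In Case II with $|\delta_{h_1}|\to\infty$, the ratio also tends to zero, since $|\beta_{h_1}|^2\le2|\delta_{h_1}|/f$. We are therefore in Case II, with $q\ge1$ and $h_1\in q\mathbb Z$. These two bounds also justify the statement following Condition 2.

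**Step 1. The form of $T^{\mathcal S}$.** For an integer $k$ and $|w|=1$, we have $|1-w^k-k(1-w)|\le C_k|1-w|^2$. Hence

$$|\beta_{kq}-k\beta_q|\le2C_kd_q\max_j|z_j|\to0 .$$

The case $k=-1$ shows that $\operatorname{Re}\beta_q\to0$. The case $k=h_1/q$ shows that $\beta_q$ is bounded away from zero. It is also bounded, by Lemma S1(a). Along a subsequence, therefore, $-\beta_q/(2\pi\mathrm iq)\to\gamma$ for a real $\gamma\ne0$. By (S15), for each $k\ne0$,

$$\|T_{kq}-\gamma\xi_k\|_2\to0,\qquad \xi_k=e(kqU)O_{kq}=\int_0^1e(kqX(t))\,dt .$$

Let $\Xi_r=\sum_{0<|k|<r}(1-|k|/r)\xi_k$. The Fejér kernel is nonnegative, so $\Xi_r\ge-1$. Since $E|T_h|^2\le C/(fh^2)$, orthogonality gives

$$\limsup\|T^{\mathcal S}-\gamma\Xi_r\|_2\le C(f_0r)^{-1/2}. \tag{S16}$$

The sequence $T^{\mathcal S}$ is centered and bounded in $L^2$. Along a subsequence, $1+T^{\mathcal S}/\gamma$ thus converges in distribution to some $L$ with $EL=1$. By (S16), $L\ge0$.

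**Step 2. The variable $L$ is not constant.** Lemma S1(a) gives $2d_{kq}\ge f|\beta_{kq}|^2$, and the right side tends to $f_0(2\pi kq\gamma)^2$. We can therefore fix $k$ such that $d_{kq}\ge1$ and $\kappa_1(|\delta_{kq}|)\le1/2$ for large $N$.

Apply (S6) with $D=1$, $h=kq$ and $a=w_{kq}-1$. Its left side is zero, so Lemma S2(c) gives

$$|\delta_{kq}|\,\|\xi_k\|_2\ge\tfrac12\sqrt{2d_{kq}} .$$

Since $\delta_{kq}$ is bounded, $\liminf E|\xi_k|^2>0$. Using $|\xi_k|\le1$ and orthogonality,

$$E|T^{\mathcal S}|\ge|E(T^{\mathcal S}\bar\xi_k)|=|E(T_{kq}\bar\xi_k)|=|\gamma|E|\xi_k|^2+o(1).$$

Uniform integrability gives $E|L-1|>0$.

**Step 3. Independence.** Define $\Xi_{r,D}$ as $\Xi_r$, with $X(t)$ replaced by $X(\bar t)$. This variable is $\mathcal F_0$-measurable. The numbers $\delta_{kq}$ with $|k|<r$ are bounded, so Lemma S2(b) gives

$$\lim_{D\to\infty}\limsup_{N\to\infty}\|\Xi_r-\Xi_{r,D}\|_2=0 .$$

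By Lemma S3,

$$E\exp\{\mathrm i\theta(T^{\mathcal L}+\gamma\Xi_{r,D})\}-\exp(-\theta^2V^{\mathcal L}/2)\,E\exp(\mathrm i\theta\gamma\Xi_{r,D})\to0 .$$

Let $D\to\infty$ and then $r\to\infty$, using (S16). The same relation then holds with $T^{\mathcal S}$ in place of $\gamma\Xi_{r,D}$. Along a subsequence with $V^{\mathcal L}\to\sigma^2$, we obtain $T\xrightarrow{d}\sigma Z+\gamma(L-1)$, with independent terms.

If a sum of two independent variables is normal, then each is normal or constant (Cramér, 1936). The variable $L$ is nonnegative and nonconstant, so the limit is not normal. ∎

### B.3 Proof of Corollary 1

Condition 1 holds with $f=1$ and $A=\|z\|$, and Theorem 1 gives the upper bound on the variance.

For the lower bound, $|w_{j1}-1|^2\ge4\sin^2(\pi\eta)$ for every $j$, so $|\delta_1|\to\infty$. Since $\sum_jp_jz_j=0$,

$$\|g_1\|^2\ge4\sin^2(\pi\eta)\sum_jp_j|z_j-c_1|^2\ge4\eta\sin^2(\pi\eta)\|z\|^2 .$$

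By (S6) and Lemma S2(c), $\operatorname{var}(T)\ge E|T_1|^2\ge\{1-o(1)\}\|g_1\|^2/(4\pi^2)$. The equivalence now follows from Theorem 2. ∎

### B.4 Proof of Theorem 3

Take $A=1$, and put $F(x)=\beta_x^2/(x^2\delta_x)$. Since $\sum_jp_j^2z_j^2\le f\to0$, formula (2) shows that it suffices to prove

$$\sum_{h\ne0:\ |\delta_h|\ge1}\operatorname{Re}F(h)\to0. \tag{S17}$$

We compare this sum with an integral that vanishes.

The function $F$ is meromorphic on $\mathbb C$. If $\operatorname{Im}x\ge0$, then $|w_{jx}|\le1$, and so $|1-w_{jx}|^2\le2\operatorname{Re}(1-w_{jx})$. This gives $|\beta_x^2/\delta_x|\le2\|z\|^2\le2/f$ wherever $\delta_x\ne0$. Near zero, $\delta_x\sim-2\pi\mathrm inx$, while $\beta_x=O(x^2)$ because $\sum_jp_jz_j=0$. Thus $F$ has no pole in the closed upper half-plane and is $O(|x|^{-2})$ there. By Cauchy's theorem, $\int_{\mathbb R}F=0$.

By (S1) and (S3), $|\operatorname{Re}F(x)|\le C\omega_x$ for real $x\ne0$. Fix $H\ge2$ and $\Lambda\ge2\pi$. We compare the term $h$ in (S17) with $\int_{h-1/2}^{h+1/2}\operatorname{Re}F$, in three groups.

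First, the integers outside $\mathcal B_H$ contribute at most $C/H+Cf$ to both the sum and the integral.

Second, by Lemma S1(d), at most $C\Lambda H$ integers in $\mathcal B_H$ have $|\delta_h|<\Lambda n$. They contribute $O(\Lambda Hf)$.

Third, let $h\in\mathcal B_H$ satisfy $|\delta_h|\ge\Lambda n$, and let $|x-h|\le1/2$. Then

$$|\delta_x-\delta_h|\le\pi n,\qquad |\beta_x-\beta_h|\le\pi\sum_jp_j|z_j|\le\pi\sqrt n,\qquad |\beta_h|^2\le2|\delta_h|/f .$$

It follows that $|\beta_x^2/\delta_x-\beta_h^2/\delta_h|\le C/(f\sqrt\Lambda)$. Using $|h|\ge1/(Hf)$, we get

$$|F(x)-F(h)|\le CH^2f\Lambda^{-1/2}+CH^3f^2 .$$

There are at most $2H/f$ such $h$.

The absolute value of the sum in (S17) therefore has upper limit at most $C/H+CH^3\Lambda^{-1/2}$. Let $\Lambda\to\infty$ and then $H\to\infty$. Condition 2 holds because $f\to0$, so the remaining assertions follow from Theorem 2(i). ∎

### B.5 Proof of Theorem 4

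Take $A=1$. In both parts $ET^2\le C$ and $\hat z_j=z_j-T/n$.

For (i), we have $\hat B^2=\sum_jI_jz_j^2-T^2/n$, and hence $\hat B^2-B^2=T(z^2)-T^2/n$. Let $z'$ be as in (S8). Theorem 1 gives $\operatorname{var}\{T(z'^2)\}\le C\epsilon_N^2\to0$. Also

$$E|T(z^2-z'^2)|\le2\sum_jp_j(z_j-z_j')^2\to0 .$$

Thus $\hat B^2-B^2\to0$ in probability, and Theorem 3 applies.

For (ii), we have $\|z\|=1$ and $n\ge\eta N$, and constants may depend on $\eta$. The sum $\sum_jI_j(1-p_j)z_j^2$ has mean $\sum_jp_j(1-p_j)z_j^2$. By Theorem 1, its variance is at most $C\sum_jz_j^4\to0$. Replacing $z_j$ by $\hat z_j$ changes its square root by at most $|T|/\sqrt n$. The first term of $\hat V$ is therefore consistent for the first term of $V$.

Let $\tilde\beta_h=\sum_jI_jz_j(1-w_{jh})/p_j$. Theorem 1, applied to the real and imaginary parts, and the Cauchy–Schwarz inequality give

$$E|\tilde\beta_h-\beta_h|^2\le Cd_h\max_jz_j^2,\qquad |\hat\beta_h-\tilde\beta_h|^2\le Cd_hT^2/N .$$

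Summing over $h\ge1$ with $|\delta_h|\ge1$,

$$E\sum_h\frac{|\hat\beta_h-\beta_h|^2}{h^2|\delta_h|}\to0,\qquad \sum_h\frac{|\beta_h|^2}{h^2|\delta_h|}\le C .$$

Another application of the Cauchy–Schwarz inequality gives $\hat V-V\to0$ in probability. Theorem 2(i) and Corollary 1 prove (ii). The coverage statements follow from Slutsky's theorem. ∎

### B.6 Proof of Corollary 2

The quantities $I_j-p_j$, $\delta_h$ and $\beta_h$ depend on the $p_j$ only modulo one, so we replace each $p_j$ by its fractional part. The new sum is an integer and is at least $|\delta_1|/(2\pi)$.

Weak convergence and convergence of second moments make the $z_j^2$ uniformly integrable under the empirical laws. Hence

$$\delta_h/N\to E\{1-e(h\mathsf p)\}\ne0,\qquad \beta_h/N\to E[\mathsf z\{1-e(h\mathsf p)\}].$$

Conditions 1 and 2 therefore hold with $f=1$ and $A^2$ a large multiple of $N$.

The function $x\mapsto(x-\lfloor x\rfloor)(1-x+\lfloor x\rfloor)$ is bounded and continuous, and $|\beta_h^2/\delta_h|\le2\|z\|^2$. Dominated convergence in (2) gives $V/N\to\sigma^2$, and Theorem 2(i) completes the proof. ∎
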